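\documentclass[leqno,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ba}{{\bm a}}
\newcommand{\bb}{{\bm b}}
\newcommand{\bc}{{\bm c}}
\newcommand{\be}{{\bm e}}
\newcommand{\bff}{{\bm f}}
\newcommand{\bh}{{\bm h}}
\newcommand{\bmm}{{\bm m}}
\newcommand{\bn}{{\bm n}}
\newcommand{\bo}{{\bm o}}
\newcommand{\bp}{{\bm p}}
\newcommand{\bq}{{\bm q}}
\newcommand{\bu}{{\bm u}}
\newcommand{\bv}{{\bm v}}
\newcommand{\bw}{{\bm w}}
\newcommand{\by}{{\bm y}}
\newcommand{\bz}{{\bm z}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\tO}{\widetilde O}
\newcommand{\eps}{\varepsilon}
\newcommand{\sE}{\mathsf E}
\newcommand{\sU}{\mathsf U}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
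\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{\Large The recursive method without tables or saddle points:\\
quasi-linear generation from two-parameter recursions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Many combinatorial structures with $d$ size parameters are built step by step
along a linear recursion with non-negative coefficients. At total size $N$, the
recursive method samples them from a table of $\Theta(N^d)$ numbers. Bassino
and Sportiello showed how to avoid the table when the solution of the recursion
is a suitable saddle-point integral.

We prove that no formula for the solution is needed. For every recursion with
piecewise rational coefficients, exact sampling takes $N^{d-1}(\log N)^{O(1)}$
bit operations on average. The whole $N$-th layer of the table can be computed
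to $\beta$ significant bits in time $N^{d-1}(\beta+\log N)^{O(1)}$. We assume
nothing about the asymptotics or the ratios of the parameters, and walls are
allowed. The exponent $d-1$ is optimal for the class that we treat.

In particular, every two-parameter recursion of this kind has a quasi-linear
exact sampler. We detail one example: minimal automata of finite languages,
with a prescribed number of states, over any fixed alphabet.
\end{abstract}

\noindent{\it Keywords:} Random generation, Recursive method, Triangular
recurrences, Lattice paths, Minimal acyclic automata.

\section{Introduction}

We study the exact sampling of structures with size parameters
$\bn=(n_1,\dots,n_d)\in\N^d$, whose partition functions obey a recursion
\begin{equation}\label{eq:rec}
Z_\bn=\sum_{j=1}^k c_j(\bn)\,Z_{\bn-\bv_j},
\qquad \bv_j\in\N^d\smallsetminus\{\bm 0\},\quad c_j(\bn)\ge0,
\end{equation}
with $Z_{\bm 0}=1$ and $Z_\bn=0$ outside $\N^d$. Give a step $\bv_j$ arriving
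at $\bn$ the weight $c_j(\bn)$, and give a path the product of the weights of
its steps. Then $Z_\bn$ is the total weight of the paths from $\bm 0$ to $\bn$.
When the recursion describes a step-by-step construction, sampling a structure
amounts to drawing such a path with probability proportional to its weight.
This point of view goes back to Wilf \cite{Wilf}. We write $|\bn|=\sum_i n_i$,
and $N$ for the value of this sum at the target.

The \emph{recursive method} \cite{Wilf,FZV} applies to every such recursion,
but it first fills a table of $\Theta(N^d)$ entries. Certified floating-point
arithmetic \cite{DZ} shortens the entries without reducing their number. The
\emph{Boltzmann method} \cite{DFLS} has no table, but needs a specification and
pays a polynomial factor in rejections. Bassino and Sportiello \cite{BS}
proposed to replace the table by oracles, which bound the branching
probabilities as tightly as each random choice requires. Their oracles come
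from a saddle-point integral for $Z_\bn$, subject to analytic conditions that
must be checked for each problem.

Linear-time exact samplers are now known for simply generated trees
\cite{Devroye}, for some families of sum-constrained variables \cite{BS18}, for
enriched trees and P\'olya trees \cite{PRS,Stufler}, and for context-free
structures \cite{Spo,BD}. Each of them uses an algebraic or probabilistic
description of the class. For a recursion given with no further structure, we
know of no general algorithm faster than filling the table, even when $d=2$.

Our only hypothesis concerns the coefficients, which we take to be defined on
$\Z^d$. The recursion is \emph{piecewise rational} if there is a finite set
$\cF$ of non-zero integer polynomials with the following properties.
\begin{itemize}
\item[(R1)] On each set of points where the polynomials of $\cF$ have
prescribed non-zero signs, each $c_j$ is either $0$ or $|p/q|$, for some
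$p,q\in\cF$ depending only on $j$ and on the signs.
\item[(R2)] Where some polynomial of $\cF$ vanishes, the $c_j(\bn)$ are
arbitrary non-negative rationals, computable in time polylogarithmic in the
coordinates of $\bn$.
\end{itemize}
This allows polynomial and rational coefficients, straight or curved walls, and
special weights on the boundary. Complexities count bit operations on a
random-access machine with a source of fair bits. \emph{Quasi-linear} means
$N(\log N)^{O(1)}$.

\begin{theorem}\label{thm:main}
Fix a piecewise rational recursion with $d\ge2$ parameters, and let $N\ge2$.
\begin{itemize}
\item[(a)] All the values $Z_\bn$ with $|\bn|=N$ can be computed
deterministically, each with relative error at most $2^{-\beta}$, in time
$N^{d-1}(\beta+\log N)^{O(1)}$.
\item[(b)] Given $\bn$ with $|\bn|=N$ and $Z_\bn>0$, a path from $\bm 0$ to
$\bn$ can be drawn with probability exactly proportional to its weight, in
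average time $N^{d-1}(\log N)^{O(1)}$.
\end{itemize}
The bounds include all preprocessing. For $d=2$ the sampler is quasi-linear.
\end{theorem}

The bounds depend only on the steps, on the number and degrees of the
polynomials, and on the time bound in (R2). The polynomials themselves may be
part of the input, with coefficients of $(\log N)^{O(1)}$ bits. In (a) the
output alone has size $\Omega(N^{d-1})$. A matching lower bound for (b) is
given in Section~\ref{sec:summary}.

For $d=2$ the theorem covers: (1) all Graham--Knuth--Patashnik triangles
\cite{GKP} with non-negative coefficients, among them the Stirling, Lah and
Eulerian numbers; (2) two-colour urns conditioned on the number of draws of
each colour; (3) one-dimensional walks with bounded steps and weights rational
in time and height, free or between barriers;\footnote{Map a step
$u\in[-h,h]$ to $(h+u,h-u)$.} (4) classes with stretched-exponential
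asymptotics, such as relaxed trees \cite{EFW21}. The motivating application of
\cite{BS} was the generation of minimal automata. We obtain its counterpart for
finite languages.

\begin{corollary}\label{cor:aut}
Over any fixed alphabet of at least two letters, a uniformly random minimal
automaton with $n$ non-sink states recognising a finite language can be drawn
in average time $n(\log n)^{O(1)}$.
\end{corollary}

Several of our tools have known ancestors. Raising the precision only on demand
comes from \cite{DZ,BS}. Splitting a path at its midpoint is Hirschberg's idea
\cite{Hir}, used for random generation in \cite{BG}. Tiles that shrink near a
boundary appear in stencil algorithms with constant coefficients \cite{Ahmad}.
Section~\ref{sec:wkb} is a lattice version of the WKB expansion. Expanding a
kernel on cells of square-root size recalls the fast Gauss transform \cite{GS}
and fast Fourier integral operators \cite{CDY}. The exchange argument of
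Section~\ref{sec:few} is related to Monge arrays \cite{SMAWK} and to Minty's
parametrisation of monotone maps \cite{Minty}. The main difficulty here is
that sampling requires a small \emph{relative} error on every entry of a layer,
with variable coefficients and with entries that differ by exponential factors.

\section{Two examples}

Relaxed binary trees with $n$ nodes are counted by $Z_{n,n}$, where
\begin{equation}\label{eq:relaxed}
Z_{x,m}=(m+1)Z_{x-1,m}+Z_{x,m-1}\quad(x\ge m),\qquad Z_{x,m}=0\quad(x<m).
\end{equation}
Without the wall $x=m$, this would be the recursion of the Stirling numbers
treated in \cite{BS}. The wall changes the analysis. Elvey Price, Fang and
Wallner \cite{EFW21} proved that $Z_{n,n}=\Theta(n!\,4^ne^{3a_1n^{1/3}}n)$,
where $a_1$ is the largest zero of the Airy function, and we know of no
saddle-point formula to which the method of \cite{BS} would apply.

The recursion is nevertheless simple \emph{locally}. On a square much smaller
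than its distance to the wall and to the axis $m=0$, the coefficients are
nearly constant. One expects the weight of the paths between two of its points
to be a binomial coefficient times a smooth correction. The plane region of
interest can be cut into such squares, with total perimeter close to $N$. So
there are three things to prove:
\begin{itemize}
\item[i)] the correction is the exponential of a computable polynomial, to any
required accuracy;
\item[ii)] arbitrary non-negative data can be carried across a square, with
small relative error, in time close to its perimeter;
\item[iii)] a small total perimeter can be achieved for every piecewise
rational recursion.
\end{itemize}

Our second example shows the use of longer steps, and deduces
Corollary~\ref{cor:aut} from Theorem~\ref{thm:main}. The encoding below is that
of \cite{EFW20} for two letters.

\begin{proof}[Proof of Corollary~\ref{cor:aut}]
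Let the alphabet have $\sigma$ letters. We consider complete accessible
automata with a non-final sink and $n$ other states, which form an acyclic
graph. The \emph{signature} of a state consists of its finality and its list of
successors. Such an automaton is minimal if and only if all signatures are
distinct \cite{Revuz}.

Explore the automaton depth-first, in alphabetical order. The sink has number
$0$ and counts as completed. The other states are numbered $1,\dots,n$ in order
of completion. For each transition to a completed state, write $\sE$, marked
with the number of that state. When a state is completed, write $\sU$, marked
with its finality. This is a bijection onto the marked postfix codes of
$\sigma$-ary trees, that is, onto the words
\[
\sE^{i_1}\sU\cdots\sE^{i_n}\sU,\qquad
i_1+\dots+i_m>(\sigma-1)m\quad(1\le m\le n),
\]
with $(\sigma-1)n+1$ letters $\sE$, where each $\sE$ of the $m$-th run has $m$
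possible marks.

Let $S=\{m:i_m<\sigma\}$, so that $1\notin S$. If $m\in S$, state $m$ has the
successor $m-1$, which no earlier state has, so its signature is new. If
$m\notin S$, its signature is formed by the marks of the factor
$\sE^\sigma\sU$. Given that the earlier signatures are distinct, exactly $m$ of
these $2m^\sigma$ choices are forbidden. Put $\eta_m=1/(2m^{\sigma-1}-1)$. The
number of minimal automata with a given unmarked word is then
\begin{equation}\label{eq:autweight}
\prod_{m=1}^n(2-m^{1-\sigma})\cdot\prod_{m=1}^n m^{i_m}\cdot
\prod_{m\in S}(1+\eta_m).
\end{equation}
The first factor does not depend on the word. Now consider the piecewise
rational recursion
\[
Z_{x,m}=(m+1)Z_{x-1,m}+\bm 1_{x>(\sigma-1)m}\Big(Z_{x,m-1}
+\bm 1_{m\ge2}\sum_{i=0}^{\sigma-1}\eta_m m^i\,Z_{x-i,m-2}\Big),
\]
whose steps we read as $\sE$, $\sU$ and $\sU\sE^i\sU$. Its paths to
$((\sigma-1)n+1,n)$ spell the words above. A word is obtained with total weight
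$\prod_m m^{i_m}\sum_A\prod_{m\in A}\eta_m$, where $A$ ranges over the subsets
of $S$ without two consecutive elements. This weight equals
$q\prod_m m^{i_m}\prod_{m\in S}(1+\eta_m)$, where $q$ is the probability that
a random subset of $S$, containing each $m$ independently with probability
$1/(2m^{\sigma-1})$, has no two consecutive elements. Thus
\[
1\ge q\ge1-\sum_{m\ge2}\frac1{4m(m+1)}=\frac78 .
\]

Draw a word by Theorem~\ref{thm:main}, and accept it with probability $7/(8q)$.
The number $q$ is computed exactly in quasi-linear time, by a balanced product
of $2\times2$ matrices. An accepted word has probability proportional to
\eqref{eq:autweight}. Finally draw the marks from left to right. For
$m\notin S$, redraw the signature while it belongs to the dictionary of earlier
ones. Each trial succeeds with probability at least $1/2$.
\end{proof}

\section{The recursive method with an oracle for layers}\label{sec:oracle}

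As in \cite{BS}, we first show that a suitable oracle gives a fast sampler, and
then construct the oracle. Call $|\bn|$ the \emph{time} of $\bn$, and put
$t_j=|\bv_j|$ and $r=\max_jt_j$. The \emph{front} at time $t$ is
\[
F_t=\{\bn\in\Z^d:\ t-r<|\bn|\le t\}.
\]
Let $K(\bp,\bq)$ be the total weight of the paths from $\bp$ to $\bq$.

\begin{proposition}\label{prop:oracle}
Given $\bp\in[-N,N]^d\cap\Z^d$, $0\le T\le N$ and $\beta\ge1$, the non-zero
values $K(\bp,\bn)$ with $\bn\in F_{|\bp|+T}$ can be listed, with relative
error at most $2^{-\beta}$, in time $(T+1)^{d-1}(\beta+\log N)^{O(1)}$.
\end{proposition}

Theorem~\ref{thm:main}(a) is the case $\bp=\bm 0$. The recursion with
coefficients $c_j(\bv_j-\bn)$ is also piecewise rational, and its paths from
$-\bq$ to $-\bn$ are the reversed paths from $\bn$ to $\bq$. So the same oracle
gives the values $K(\bn,\bq)$ for fixed $\bq$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
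We draw a path from $\bp$ to $\bq$, where $K(\bp,\bq)>0$ and
$T=|\bq|-|\bp|\ge1$. Let $t=|\bp|+\lfloor T/2\rfloor$. Every path has exactly
one step, say $\bv_j$ arriving at $\bn$, with $|\bn-\bv_j|\le t<|\bn|$. There
are $O(T^{d-1})$ possible pairs $(\bn,j)$, with weights
\[
K(\bp,\bn-\bv_j)\,c_j(\bn)\,K(\bn,\bq).
\]
Given this step, the two remaining parts are independent weighted paths, of
duration at most $T/2$. We draw the step, and treat the two parts recursively.

To draw the step, compare a uniform $U\in[0,1]$ with the normalised partial
sums of the weights. Two calls to the oracle give these thresholds to within
$O(2^{-\beta})$. After reading $\beta$ bits of $U$, the comparison is still
undecided with probability $O(N^{d-1}2^{-\beta})$. Use in turn the precisions
$\beta_i=2^id\lceil\log_2N\rceil$, $i\ge0$, until it is decided. The outcome is
the one given by the exact thresholds. Round $i+1$ is reached with probability
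$O(2^{-\beta_i/d})$, and its cost is $T^{d-1}\beta_i^{O(1)}$. So the step costs
$T^{d-1}(\log N)^{O(1)}$ on average.

At depth $i$ of the recursion there are at most $2^i$ problems, of duration at
most $N/2^i$. As $d\ge2$, each of the $O(\log N)$ depths costs
$N^{d-1}(\log N)^{O(1)}$ on average.
\end{proof}

\section{Construction of the oracle}

We now prove Proposition~\ref{prop:oracle}. Translate $\bp$ to the origin, and
set
\[
D=\lceil C_0(\beta+\log N)\rceil,\qquad \delta=\frac1{128k^2D^2},\qquad
\tau_0=D^4 .
\]
The constant $C_0$ is taken large enough, and the constants in the estimates
below do not depend on it. The notation $\tO$ hides a factor $D^{O(1)}$.
Numbers are stored in floating point, with $O(D)$ significant bits. The
arithmetic is discussed in Appendix~\ref{app:arith}.

\subsection{Flat tiles}

The recursion extends any function $X\ge0$ on $F_t$ to all later times. Write
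$\mathcal U_{t,t'}X$ for the resulting function on $F_{t'}$. These operators
are linear and positive, and they compose. Our task is to apply
$\mathcal U_{0,T}$ to the indicator of the origin.

The \emph{position} of a point is the vector of its first $d-1$ coordinates.
For a power of two $\tau$, a \emph{tile} of side $\tau$ is specified by a base
point $\bo\in\tau\Z^d$. If $\bo$ has time $t$ and position $\bz$, then
\emph{solving} the tile means computing $\mathcal U_{t,t+\tau}X$ at the
positions $\bz+[0,\tau)^{d-1}$. Put $\rho=4d\tau$ and $R=(1+kr)\rho$. The tile
is \emph{flat} if every $p\in\cF$ satisfies $p(\bo)\ne0$ and
\begin{equation}\label{eq:flat}
\sum_{\alpha\ne0}\frac{|\partial^\alpha p(\bo)|}{\alpha!}\,R^{|\alpha|}
\le\frac\delta3\,|p(\bo)| .
\end{equation}

\begin{lemma}\label{lem:flat}
Let $\tau\le T$. Among the tiles of side $\tau$ within distance $O(T)$ of the
origin, only $O(\delta^{-1}(T/\tau)^{d-1})$ are not flat.
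\end{lemma}

\begin{proof}
Fix $p\in\cF$ and put $\kappa=\delta/(6dR)$. Suppose that
$|\partial_iq(\bo)|\le\kappa|q(\bo)|$ for every $i$ and every partial
derivative $q$ of $p$, including $p$ itself. Then
$|\partial^\alpha p(\bo)|\le\kappa^{|\alpha|}|p(\bo)|$ for all $\alpha$. Hence
$p(\bo)\ne0$, and \eqref{eq:flat} holds because $e^{d\kappa R}-1\le\delta/3$.

So at a non-flat tile we have $|\partial_iq(\bo)|>\kappa|q(\bo)|$ for one of
$O(1)$ pairs $(q,i)$. On the line through $\bo$ in direction $i$, the
polynomial $q$ is not constant, and $q'/q=\sum_\zeta1/(z-\zeta)$, summed over
its complex roots. Therefore $\bo$ is within $O(1/\kappa)=O(\tau/\delta)$ of a
root. This leaves $O(1/\delta)$ base points on each of $O((T/\tau)^{d-1})$
lines.
\end{proof}

Until Section~\ref{sec:hier} we fix a flat tile of side $\tau>\tau_0$. The
polynomials of $\cF$ have constant non-zero signs on the cube of radius $R$
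around $\bo$, so each $c_j$ is given there by a single formula. Discard the
steps whose coefficient is zero on this cube, and keep the letter $k$ for the
number of those remaining. If none remains, the solution is zero. Put
$\lambda_j=c_j(\bo)>0$.

\subsection{Formal solution on a flat tile}\label{sec:wkb}

For $\bmm\in\N^k$ let $V\bmm=\sum_jm_j\bv_j$. Let $G(\ba,\bmm)$ be the total
weight of the paths that start at $\ba$ and use step $j$ exactly $m_j$ times.
For a power series $f$ in the variables $\by=\ba-\bo$ and $\bmm$, put
$\|f\|=\sum_\alpha|f_\alpha|\rho^{|\alpha|}$. This norm is submultiplicative.
Each coordinate of $\by+V\bmm$ has norm at most $R$, so \eqref{eq:flat} gives
\[
c_j(\bo+\by+V\bmm)=\lambda_j\big(1+\phi_j(\by,\bmm)\big),\qquad
\|\phi_j\|\le\delta .
\]

\begin{lemma}\label{lem:wkb}
In time $\tO(1)$ one can compute a polynomial $P(\by,\bmm)$, of degree at most
$D$ and norm $O(\delta\rho)$, such that
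\[
W(\ba,\bmm):=\frac{|\bmm|!}{m_1!\cdots m_k!}\,
\lambda_1^{m_1}\cdots\lambda_k^{m_k}\,e^{P(\by,\bmm)}
\]
satisfies $G=W\cdot(1+O(\tau2^{-D}))$ whenever all $|y_i|\le\rho/2$ and
$|\bmm|\le\tau$.
\end{lemma}

\begin{proof}
Let $\nabla_jP=P(\by,\bmm)-P(\by,\bmm-\be_j)$. Substituting $W$ in the
recursion of $G$ gives, for $\bmm\ne\bm 0$,
\begin{equation}\label{eq:residual}
\sum_{j:\,m_j>0}\frac{c_j(\ba+V\bmm)\,W(\ba,\bmm-\be_j)}{W(\ba,\bmm)}
=1+\frac1{|\bmm|}\Big(\sum_jm_jH_j(P)-\cE P\Big),
\end{equation}
where
\[
\cE=\sum_jm_j\nabla_j,\qquad
H_j(P)=(1+\phi_j)e^{-\nabla_jP}-1+\nabla_jP .
\]

Let $\cP$ be the space of polynomials of degree at most $D$ that vanish
identically at $\bmm=\bm 0$. Expanding $m^p-(m-1)^p$ for $p\le D\le\rho$ shows
that, on $\cP$,
\[
\|\nabla_j\|\le\frac{2D}\rho,\qquad
\Big\|\cE-\sum_jm_j\partial_{m_j}\Big\|\le\frac{D^2}\rho\le\frac12 .
\]
The operator $\sum_jm_j\partial_{m_j}$ is diagonal on the monomials of $\cP$,
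with eigenvalues at least $1$. So $\cE$ is invertible on $\cP$, and
$\|\cE^{-1}\|\le2$.

Write $[\,\cdot\,]_{<D}$ for truncation to degree less than $D$, and consider
the map
\[
P\longmapsto\cE^{-1}\sum_jm_j\,[H_j(P)]_{<D}
\]
on the ball $\|P\|\le4k\delta\rho$ of $\cP$. On this ball
$\|\nabla_jP\|\le\theta:=8kD\delta$. Hence
$\|H_j(P)\|\le\delta e^\theta+\theta^2\le2\delta$, and the ball is mapped into
itself. Moreover
\[
\|H_j(P)-H_j(P')\|\le\big((1+\delta)e^\theta-1\big)\|\nabla_j(P-P')\|
\le2\theta\,\|\nabla_j(P-P')\| .
\]
The Lipschitz constant of the map is thus at most
$2\cdot k\rho\cdot2\theta\cdot2D/\rho=64k^2D^2\delta\le1/2$.

Let $P$ be the fixed point. Only the terms of degree at least $D$ of the
$H_j(P)$ survive in \eqref{eq:residual}. When all variables have modulus at
most $\rho/2$, the right side is therefore within $2^{-D}$ of $1$. We have
$G=W=1$ at $\bmm=\bm 0$, and the coefficients are positive. By induction on
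$|\bmm|$, the ratio $G/W$ lies between $(1-2^{-D})^{|\bmm|}$ and
$(1+2^{-D})^{|\bmm|}$.

Finally, $O(D)$ rounded iterations of the map give a polynomial within $2^{-D}$
of the fixed point in norm. Using it in place of $P$ changes $W$ by a factor
$1+O(2^{-D})$.
\end{proof}

By Cauchy's estimates,
\begin{equation}\label{eq:hessP}
\text{all second derivatives of $P$ are $O(\delta/\tau)$ on the polydisc of
radius $\rho/2$.}
\end{equation}

To solve the tile, classify the paths by their first point $\ba$ after time
$t$. These entry points have $t<|\ba|\le t+r$, and their weights are computed
directly from the data on $F_t$. Only positions in $\bz+[-\tau,\tau)^{d-1}$
matter, and such points satisfy $|y_i|\le\rho/4$. There are $r$ entry times and
$r$ exit times. So it is enough to solve $r^2$ instances of the following
problem.

\medskip\noindent
{\bf Crossing problem.} {\it Let $X\ge0$ be supported on points of one given
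time, with all $|y_i|\le\rho/4$, and let $\tau/2\le T'\le\tau$. For every $\bb$
at time $T'$ later, compute}
\begin{equation}\label{eq:cross}
Y(\bb)=\sum_{\ba+V\bmm=\bb}X(\ba)\,W(\ba,\bmm).
\end{equation}

A \emph{term} is a pair $(\ba,\bmm)$ with $X(\ba)>0$ and $\sum_jt_jm_j=T'$. It
\emph{ends} at $\ba+V\bmm$. Its \emph{score} is $\log X(\ba)+\Phi(\ba,\bmm)$,
where
\[
\Phi=\log W=E(\bmm)+\sum_jm_j\log\lambda_j+P,\qquad
E(\bmm)=\log\frac{\Gamma(|\bmm|+1)}{\prod_j\Gamma(m_j+1)} .
\]
Its \emph{deficit} is the largest score of a term with the same end, minus its
own score. At most $(\tau+1)^k$ terms have a given end. We shall group the
terms into cells that are easy to sum, and show that few cells contain a term
of small deficit.

\subsection{Cells and their moments}

The function $\log m!$ is nearly affine on intervals of length $\sqrt m$. The
cells must therefore be adapted to how often each step is used.

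\paragraph{Types.}
Choose one index, the \emph{pivot}, and number it $1$. The coordinate $m_1$
will be determined by the others, through $\sum_jt_jm_j=T'$. For $j\ge2$ put
\[
\bff_j=t_1\be_j-t_j\be_1,\qquad \bw_j=V\bff_j .
\]
Then $|\bw_j|=0$. Fix an even constant $L$ such that, whenever some $\bw_j$ is
a rational combination of an independent family of the $\bw_i$, the vector
$(L/2)\bw_j$ is an integer combination of that family. Write
$m_j=\mu_j+Lt_1z_j$ with $0\le\mu_j<Lt_1$. Raising $z_j$ by one adds $L\bff_j$
to $\bmm$. Let $\eps$ be a small constant, with $1/\eps$ a power of $4$. A
\emph{type} consists of a pivot, of residues $\mu_j$ for which $m_1$ is an
integer, and, for each $j\ge2$, of one of the following:
\begin{itemize}
\item a value $z_j<1/\eps$, and then $j$ is \emph{frozen};
\item a range $M_j\le z_j<4M_j$, where $M_j\in[1/\eps,\tau]$ is a power of
$4$, and then $j$ is \emph{active}.
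\end{itemize}
There are $O(\log^k\tau)$ types.

Go through the active indices by decreasing $M_j$, and select greedily a set
$\cB$ such that $(\bw_i)_{i\in\cB}$ is a basis of the span of the active
$\bw_j$. Let $\Lambda$ be the lattice generated by this basis. Then
\begin{equation}\label{eq:greedy}
\text{for active $j$, the vector $(L/2)\bw_j$ is an integer combination of the
$\bw_i$ with $i\in\cB$, $M_i\ge M_j$.}
\end{equation}

\paragraph{Cells.}
A \emph{resolution} is a power of four $s$, between the least one $s_0\ge D$
and the least one $s_{\max}\ge\tau$. For active $j$ put
\[
\ell_j=\eps\min\big(M_j,\sqrt{sM_j}\big).
\]
This is a power of two dividing $M_j$, and it is non-decreasing in $M_j$. Cut
the range of each active $z_j$ into intervals of length $\ell_j$. A product of
these intervals is a \emph{box} of vectors $\bmm$. In the hyperplane that
carries $X$, cut each coset of $\Lambda$ into \emph{blocks}, which are
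translates of $\{\sum_{i\in\cB}x_i\bw_i:0\le x_i<\ell_i\}$. Align them so that
the partitions are nested as $s$ varies.

A \emph{cell} is the product of a block and a box. Its \emph{volume} is the
number $\prod_{i\in\cB}\ell_i$ of points of its block. A cell splits into
$O(1)$ cells of resolution $s/4$. For a given pivot and resolution, the cells
are disjoint.

We only use cells on which the pivot is large. Let $\gamma=1/(4kr)$. Every term
has a coordinate $m_j\ge2\gamma\tau$. A box of resolution $s_{\max}$ is
\emph{admissible} if $m_1\ge\gamma\tau/2$ at its first corner. From now on, all
cells have their box inside an admissible box, and their block inside a block
of resolution $s_{\max}$ that meets the support of $X$. If $\eps$ is small
enough, two things hold. First, every $\bmm$ with $m_1\ge\gamma\tau$ lies in an
admissible box. Second, after any real or complex displacement used below, all
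of which have size $O(\eps\tau)$, we still have
$\operatorname{Re}m_1\ge\gamma\tau/4$ and remain in the polydisc of
\eqref{eq:hessP}.

Parametrise a cell by the coordinates $x_i$ and $z_j$, shifted to vanish at its
first corner and divided by $\ell_i$ and $\ell_j$. We obtain a vector $\xi$ of
$O(1)$ coordinates in $[0,1)$. Let $\Phi_1(\xi)$ be the affine part of $\Phi$
at $\xi=0$. The \emph{moments} of the cell are
\[
\cM_\alpha(\bb)=\sum X(\ba)\,e^{\Phi_1(\xi)}\,\xi^\alpha ,
\]
summed over the terms of the cell that end at $\bb$.

\begin{lemma}\label{lem:cell}
Consider a cell of resolution $s$.
\begin{itemize}
\item[(a)] On the complex polydisc $\max_i|\xi_i|\le2$, the function $\Phi$ is
analytic and $|\Phi-\Phi_1|\le C_1s$, for a constant $C_1$.
\item[(b)] All non-zero moments of degree $O(D)$ can be computed, with relative
error $2^{-CD}$ for any constant $C$, in time $\tO(\text{volume})$.
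\end{itemize}
\end{lemma}

\begin{proof}
The second derivative of $\log\Gamma(x+1)$ is $\psi(x)=\sum_{i\ge1}(x+i)^{-2}$,
and $|\psi(x)|\le1/\operatorname{Re}x$. An active coordinate $m_j$ varies by
$O(\ell_j)$ and keeps a real part of order $M_j$. Its factorial contributes
$O(\ell_j^2/M_j)=O(s)$ to $\Phi-\Phi_1$. The factorials of $m_1$ and $|\bmm|$,
and the polynomial $P$, have second derivatives $O(1/\tau)$. Their arguments
vary by $O(\sqrt{s\tau})$, so they also contribute $O(s)$. This proves (a).

For (b), both $e^{\Phi_1}$ and $\xi^\alpha$ are products over the coordinates.
So a moment is obtained from an array on the block by one convolution for each
active $j$. Up to a constant factor, this convolution takes an array $A$ to
\[
A^{(p)}_\ell(\bb)=\sum_{0\le z<\ell}\vartheta^zz^pA(\bb-zL\bw_j),
\]
with $\ell=\ell_j$ and some $\vartheta>0$. We compute it by doubling:
\[
A^{(p)}_{2\ell}(\bb)=A^{(p)}_\ell(\bb)
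+\vartheta^\ell\sum_{q\le p}\binom pq\ell^{p-q}A^{(q)}_\ell(\bb-\ell L\bw_j).
\]
By \eqref{eq:greedy}, every array is supported in a single coset of $\Lambda$,
on a parallelepiped with sides $O(\ell_i)$. It therefore has
$O(\text{volume})$ entries. There are $\tO(1)$ arrays. No subtraction occurs,
so rounding causes only small relative errors, whatever the range of the values
of $X$.
\end{proof}

\subsection{Few cells contain a dominant term}\label{sec:few}

Fix a type. Let $\Omega$ be the convex set of real $\bmm$ such that
$\sum_jt_jm_j=T'$, the frozen coordinates have their prescribed values,
$m_1\ge\gamma\tau/4$, and $\frac12Lt_1M_j\le m_j\le5Lt_1M_j$ for active $j$.
For $\bu$ in the span of the active $\bff_j$, put
\[
Q(\bu)=\sum_{j\text{ active}}u_j^2/M_j .
\]
Note that $\|\bu\|_2^2=O(\tau Q(\bu))$.

\begin{lemma}\label{lem:concave}
There are constants $c,C>0$ such that
$c\,Q(\bu)\le-E''(\bmm)[\bu,\bu]\le C\,Q(\bu)$ for all $\bmm\in\Omega$ and all
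such $\bu$.
\end{lemma}

\begin{proof}
Sums in this proof run over the pivot and the active indices. We have
\[
-E''[\bu,\bu]=\sum\psi(m_j)u_j^2-\psi(|\bmm|)\Big(\sum u_j\Big)^2,
\qquad \frac1{x+1}\le\psi(x)\le\frac1x .
\]
The upper bound follows at once. For the lower bound, put $\nu_j=m_j+1$,
$\nu=\sum\nu_j$, $\bar u=\sum u_j/\nu$ and $A=\sum u_j^2/\nu_j$. Since
$\sum t_ju_j=0$, the Cauchy--Schwarz inequality gives
\[
|\bar u|\,\nu\le\Big|\sum t_j(u_j-\bar u\nu_j)\Big|
\le r\sqrt{\nu\,(A-\bar u^2\nu)} .
\]
Thus $\bar u^2\nu\le Ar^2/(1+r^2)$. As $\nu\le|\bmm|+k$ and
$|\bmm|\ge\tau/(2r)$,
\[
-E''[\bu,\bu]\ge A-\frac{\nu}{|\bmm|}\,\bar u^2\nu\ge\frac{A}{2(1+r^2)} .
\]
Finally, $A$ is at least a constant times $Q(\bu)$.
\end{proof}

The next lemma is the heart of the proof. Two good terms whose trajectories
cross at half time must have almost the same step counts, since otherwise
exchanging their ends would improve one of them.

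\begin{lemma}\label{lem:few}
Let $C_2$ be a constant. For each type and each resolution $s$, the cells that
contain a term of deficit at most $C_2s$ have total volume $O(\tau^{d-1})$.
\end{lemma}

\begin{proof}
Fix a vector $\bmm^*$ in an admissible box of the type. Define the
\emph{midpoint} of a term as $\bc=\ba+V(\bmm-\bmm^*)/2$. By \eqref{eq:greedy},
it belongs to $\ba+\Lambda$.

Take two terms $(\ba,\bmm)$ and $(\ba',\bmm')$ in cells of the type, with ends
$\bb,\bb'$ and deficits at most $C_2s$. Suppose that their midpoints lie in the
same block. Then $\bc'-\bc=V\bh$, where
\[
\bh=\sum_{i\in\cB}h_i\bff_i,\qquad h_i\in\Z,\quad |h_i|<\ell_i .
\]
In particular $Q(\bh)=O(s)$. Put $\Delta=\bmm'-\bmm$ and
$\bar\bmm=\bmm+\Delta/2$. The vectors $\bar\bmm\pm\bh$ are integral, and lie in
$\Omega$ because $\ell_i\le\eps M_i$. We have
\begin{equation}\label{eq:diffs}
\ba'-\ba=V(\bh-\Delta/2),\qquad \bb'-\bb=V(\bh+\Delta/2).
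\end{equation}
Hence $(\ba,\bar\bmm+\bh)$ is a term ending at $\bb'$, and
$(\ba',\bar\bmm-\bh)$ is a term ending at $\bb$. Compare each with the original
term that has the same end, and add the two inequalities. The values of $X$
cancel, leaving
\begin{equation}\label{eq:exchange}
\Phi(\ba,\bar\bmm+\bh)+\Phi(\ba',\bar\bmm-\bh)-\Phi(\ba,\bmm)-\Phi(\ba',\bmm')
\le2C_2s .
\end{equation}

On the left side the linear part of $\Phi$ cancels. By
Lemma~\ref{lem:concave}, the contribution of $E$ is
\[
\big(2E(\bar\bmm)-E(\bmm)-E(\bmm')\big)
-\big(2E(\bar\bmm)-E(\bar\bmm+\bh)-E(\bar\bmm-\bh)\big)
\ge\frac c4Q(\Delta)-C\,Q(\bh).
\]
The contribution of $P$ is a mixed second difference, with increments
$(\bm 0,\Delta/2+\bh)$ and $(\ba'-\ba,\Delta/2-\bh)$. By \eqref{eq:hessP} and
\eqref{eq:diffs}, it is
\[
O(\delta/\tau)\,\big(\|\Delta\|_2^2+\|\bh\|_2^2\big)
=O(\delta)\,\big(Q(\Delta)+Q(\bh)\big).
\]
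Since $\delta$ is small, \eqref{eq:exchange} implies $Q(\Delta)=O(s)$.

So $\Delta_j=O(\sqrt{sM_j})$ for active $j$. We also have $\Delta_j=O(M_j)$,
and therefore $\Delta_j=O(\ell_j)$. By \eqref{eq:greedy} and \eqref{eq:diffs},
$\ba'-\ba$ lies in $\Lambda$ and has coordinates $O(\ell_i)$. It follows that
the terms of deficit at most $C_2s$ with midpoint in a given block occupy
$O(1)$ cells. The blocks that contain a midpoint are disjoint, and lie in a
region of diameter $O(\tau)$ of one hyperplane. Their total volume is
$O(\tau^{d-1})$.
\end{proof}

\subsection{Following the dominant terms}

\begin{proposition}\label{prop:cross}
The crossing problem can be solved in time $\tO(\tau^{d-1})$, with relative
error $O((\tau+1)^k2^{-D})$ at every $\bb$.
\end{proposition}

\begin{proof}
\emph{Selection of the cells.} We maintain a list of \emph{live} cells, of all
types and of a common resolution $s$. At first it contains all cells of
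resolution $s_{\max}$. Their total volume is $\tO(\tau^{d-1})$, since each type
has $O(1)$ admissible boxes.

For each live cell $\mathcal C$, compute $g_{\mathcal C}(\bb)=\log\cM_0(\bb)$
to within $1$, using Lemma~\ref{lem:cell}(b). We have $(\tau+1)^k\le e^s$. By
Lemma~\ref{lem:cell}(a), there is thus a constant $C_3$ such that
$g_{\mathcal C}(\bb)$ is within $C_3s$ of the best score of a term of
$\mathcal C$ ending at $\bb$. Let $g(\bb)$ be the maximum of
$g_{\mathcal C}(\bb)$ over the live cells. Keep $\mathcal C$ if, for some
$\bb$,
\[
g_{\mathcal C}(\bb)\ge g(\bb)-(2C_3+1)s>-\infty .
\]
Replace the kept cells by their subcells of resolution $s/4$. Repeat until
$s=s_0$.

The following property holds throughout: \emph{if a term has deficit at most
$s_0$ and $m_j\ge\gamma\tau$, then it lies in a live cell with pivot $j$.} It
holds initially. Suppose that it holds at resolution $s$. Then, for every end
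$\bb$, a term of deficit zero lies in a live cell, so $g(\bb)$ is within $C_3s$
of the best score at $\bb$. A live cell that contains a term of deficit at most
$s_0\le s$ is therefore kept, and the property persists.

Conversely, every kept cell contains a term of deficit at most $(4C_3+1)s$. By
Lemma~\ref{lem:few}, the live cells have total volume $\tO(\tau^{d-1})$ at each
of the $O(\log\tau)$ resolutions. This bounds the cost of the selection.

\emph{Summation.} A term may lie in several live cells, one for each pivot. We
share it among them with the weights
\[
\omega_j(\bmm)=\frac{m_j^D}{m_1^D+\dots+m_k^D},\qquad \sum_j\omega_j=1 .
\]
If $m_j<\gamma\tau$, then $m_j$ is at most half the largest coordinate, and
$\omega_j\le2^{-D}$. Let $Y^*(\bb)$ be the sum of $\omega_{\rm pivot}XW$ over
the final live cells and over their terms ending at $\bb$. By the property
above,
\[
\big(1-k2^{-D}-(\tau+1)^ke^{-s_0}\big)\,Y(\bb)\le Y^*(\bb)\le Y(\bb).
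\]

It remains to sum over one final cell, say with pivot $1$. On the polydisc
$\max_i|\xi_i|\le2$, each $m_j$ varies by $O(\sqrt{D\tau})$, which is
$O(D^{-1/2})\,\tau/D$ because $\tau>D^4$. Also $m_1$ has order $\tau$. So the
numerator and the denominator of $\omega_1$ both stay within ten per cent of
their values at $\xi=0$. Consider
\[
f(\xi)=e^{\Phi-\Phi_1}\,\omega_1(\xi)/\omega_1(0).
\]
By Lemma~\ref{lem:cell}(a), $f$ is analytic on the polydisc, with modulus
between $\frac12e^{-C_1s_0}$ and $2e^{C_1s_0}$. Its Taylor coefficients satisfy
$|f_\alpha|\le2e^{C_1s_0}2^{-|\alpha|}$. The contribution of the cell to
$Y^*(\bb)$ is
\[
\omega_1(0)\sum_\alpha f_\alpha\,\cM_\alpha(\bb),
\]
and it is at least $\frac12e^{-C_1s_0}\omega_1(0)\cM_0(\bb)$. Since
$0\le\cM_\alpha\le\cM_0$ and $s_0=O(D)$, truncating at degree $O(D)$ and
working with $O(D)$ bits gives relative error $2^{-D}$. By
Lemma~\ref{lem:cell}(b), the cost is $\tO(\text{volume})$.
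\end{proof}

Together with Lemma~\ref{lem:wkb}, this solves any flat tile of side
$\tau>\tau_0$ in time $\tO(\tau^{d-1})$, with relative error at most
$2^{-D/2}$. A tile of side $\tau\le\tau_0$, flat or not, is solved to the same
accuracy by running the recursion. This costs
$\tO(\tau^d)=\tO(\tau^{d-1})$.

\subsection{The hierarchy of tiles}\label{sec:hier}

\begin{proof}[Proof of Proposition~\ref{prop:oracle}]
We describe a procedure that takes a function $X\ge0$ on $F_t$ and a set of
tiles of side $\tau$ and time $t$, and solves these tiles. If $\tau\le\tau_0$,
it runs the recursion. Otherwise it solves the flat tiles by
Proposition~\ref{prop:cross}. It treats all the other tiles together, in two
recursive calls. Let $\bz$ range over their positions.
\begin{itemize}
\item[1)] Solve the tiles of side $\tau/2$ and time $t$ that cover the sets
$\bz+[-\tau,\tau)^{d-1}$.
\item[2)] Extend the result by zero. With this input, solve the tiles of side
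$\tau/2$ and time $t+\tau/2$ that cover the sets $\bz+[0,\tau)^{d-1}$.
\end{itemize}
Between the last two fronts each coordinate of a path increases by less than
$\tau/2+r\le\tau$. So the extension by zero does not affect the required
values. The operators $\mathcal U$ are positive, so relative errors multiply.
By induction, the output is correct up to a factor between $(1-2^{-D/2})^\tau$
and $(1+2^{-D/2})^\tau$.

Write $T$ as a sum of distinct powers of two, in decreasing order. For each
such power $\tau$, call the procedure on the $O((T/\tau)^{d-1})$ tiles that
cover the positions $[0,T]^{d-1}$. At all other positions $K(\bm 0,\cdot)$
vanishes. The total relative error is $O(T2^{-D/2})\le2^{-\beta}$.

Every tile used is within distance $O(T)$ of the origin, and is used once.
Apart from the initial ones, the tiles of side $\tau$ arise in groups of $O(1)$
from non-flat tiles of side $2\tau$. By Lemma~\ref{lem:flat}, there are
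$O(\delta^{-1}(T/\tau)^{d-1})$ of them. Each costs $\tO(\tau^{d-1})$, recursive
calls excluded. Summing over the $O(\log N)$ values of $\tau$ gives
$\tO((T+1)^{d-1})$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Summary of the conditions, and limits of the method}
\label{sec:summary}

To obtain a quasi-linear sampler for a two-parameter family, two things have to
be checked.
\begin{itemize}
\item[1)] The family obeys a recursion \eqref{eq:rec}, and a structure can be
built from its path in quasi-linear time.
\item[2)] The coefficients are piecewise rational.
\end{itemize}
The first is condition 1 of \cite[Sec.~5]{BS}, with its cost made explicit. The
second can be read off the recursion. It replaces the four other conditions of
\cite{BS}: the bound on an exact step, the separate treatment of easy ranges,
the saddle-point integral, and the sign-decompositions.

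For larger $d$, these hypotheses do not allow a smaller exponent.

\begin{proposition}
In the setting of Theorem~\ref{thm:main}, with the polynomials part of the
input, an exact sampler that learns the values in (R2) through queries needs
$\Omega(N^{d-1})$ queries on average, on some instances.
\end{proposition}

\begin{proof}
Take the $d$ unit steps and the target $(M,\dots,M)$, so that $N=dM$. Let all
coefficients be $1$ off the hyperplane $|\bn|=M$. On that hyperplane let them
vanish, except at one point of $\N^d$, chosen uniformly among the
$J=\binom{M+d-1}{d-1}$ possible ones. Every path of positive weight goes
through this point. The sampler cannot stop before it has found the point or
excluded all the others, and this takes at least $(J-1)/2$ queries on average.
\end{proof}

This bound uses the freed values in (R2). Whether a smaller exponent is
possible for $d\ge3$ and purely polynomial coefficients is left open. Our proof
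also does not cover coupled systems of recursions, nor statistics such as the
area, whose increment depends on the current point. Finally, the exponent of
$\log N$ is large and depends on $d$ and $k$. We have not implemented the
algorithm, and where the methods of \c{}ite{}d earlier work apply, they should
be much faster in practice.

\appendix

\section{Remarks on bit complexity}\label{app:arith}

Every positive weight or moment used in Section 4 has a logarithm of absolute
value at most $ND^{O(1)}$. Its floating-point exponent thus has $O(D)$ bits,
and an arithmetic operation costs $\tO(1)$. Zero is represented exactly. Sparse
arrays are kept in balanced trees, at a further logarithmic cost. The test
\eqref{eq:flat} is done in exact rational arithmetic.

Exponentials and logarithms can be evaluated to $O(D)$ bits in time
$D^{O(1)}$. The same holds for $\log\Gamma$ and its first $O(D)$ derivatives at
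positive integers of size $O(N)$, by Stirling's series after a shift of the
argument; see \cite[Ch.~4]{BZ}. An absolute error $2^{-CD}$ on the coefficients
of $\Phi_1$ gives a relative error $O(2^{-CD})$ on the moments.

Signed quantities are needed only for these constants, for power series in
$O(1)$ variables truncated at degree $O(D)$, and in the final sum
$\sum_\alpha f_\alpha\cM_\alpha$, whose cancellations were bounded in
Proposition~\ref{prop:cross}. The series have $D^{O(1)}$ coefficients. In the
normalised variables $\by/\rho$ and $\bmm/\rho$, or $\xi$, those that we
exponentiate or invert have coefficient sum $O(D)$. For $\Phi-\Phi_1$ this
follows from Lemma~\ref{lem:cell}(a) and Cauchy's estimates. The series that we
invert are within a small constant of $1$ after normalisation, and $\cE$ is
inverted by the Neumann series implicit in Lemma~\ref{lem:wkb}. All
intermediate quantities are therefore $e^{O(D)}$, and fixed-point arithmetic
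with $O(D)$ bits suffices.

\end{document}
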